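\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\NN{{\mathbf N}}
\def\QQ{{\mathbf Q}}
\def\ZZ{{\mathbf Z}}
\def\RR{{\mathbf R}}
\def\P{\mathcal P}
\def\mm{{\mathfrak m}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\length}{length}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\let\epsilon\varepsilon
\let\phi=\varphi

\begin{document}

\title{The layers of the semigroup of a valuation on a local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}
Let $R$ be a noetherian local domain dominated by a valuation $\nu$ with value group $\Gamma$. It is natural to study the semigroup $\nu(R\setminus\{0\})$ by induction on the rank. Let $\Psi$ be the convex subgroup of rank one of $\Gamma$, which we embed in $\RR$. Let $\nu_1$ be the valuation with values in $\Gamma/\Psi$ obtained from $\nu$, let $P$ be its center in $R$, and let $\overline\nu$ be the residual valuation of $R/P$. The semigroup is the disjoint union of the sets
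$$
F_{\gamma_1}=\{\nu(f)\mid f\in R,\ \nu_1(f)=\gamma_1\},\qquad \gamma_1\in\nu_1(R\setminus\{0\}),
$$
which we call its \emph{layers}. The bottom layer is the semigroup $S=\overline\nu(R/P\setminus\{0\})$, and every layer is stable under addition of $S$, that is, it is an $S$-module. Since a layer lies in one coset of $\Psi$, we regard it as a subset of $\RR$, defined up to translation. For $M\subset\RR$ we write $M(x)=M\cap(-\infty,x]$.

Cutkosky and Teissier discovered that a layer need not be a finitely generated $S$-module (\cite{CT}, Sections 7 and 8). In their examples $R/P$ is regular of dimension two and $S$ is not finitely generated. They later proved that every layer $M$ satisfies $\#M(x)=O(x^{\dim R/P})$ (\cite{CT2}, Section 1); for $S$ itself see also \cite{CDK}. Cutkosky and Vinh found a similar failure of finite generation in finite extensions of regular local rings \cite{CV}. In dimension one, value sets of modules over plane branches with one Puiseux pair are realized in \cite{AAM}.

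In this paper we determine exactly which sets are layers. The main result is Theorem \ref{main}:

\medskip\noindent
\emph{Let $S\subset\RR$ be the semigroup of a rank one valuation dominating a noetherian local domain. A nonempty set $M\subset\RR$ is a layer of a valuation on some noetherian local domain, with bottom layer $S$, if and only if there is a constant $C$ such that}
\begin{equation}\label{cond}
S+M\subset M\quad\mbox{ and }\quad \#M(x)\le C\,\#S(x)\ \mbox{ for all }x\ge0.
\end{equation}

\medskip\noindent
There is no hypothesis on the characteristic, the residue fields or the rational rank, and any finite number of layers can be prescribed simultaneously. It follows that layers which are not finitely generated occur over every $S$, with the sole exception of the semigroups isomorphic to a subsemigroup of $\NN$ (Corollary \ref{fg}). We also characterize the layers when $S$ is not given in advance (Corollary \ref{free}).

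In Section \ref{bound} we deduce the necessity of (\ref{cond}) from Lech's inequality. The difficulty in the converse is that $M$ may have an unbounded number of generators in an interval of length one, arranged in an arbitrary pattern, whereas a key polynomial construction produces one generator at a time. After some combinatorial preparation in Section \ref{digits} and the construction of a base ring in Section \ref{ring}, we show in Section \ref{colon} how a single colon ideal produces a whole group of generators. In Section \ref{glue} we assemble infinitely many such groups into one finitely generated module, and in Section \ref{layers} we deduce the main result. The device of equating each relation to a later generator, used in Sections \ref{ring} and \ref{glue}, comes from the theory of key polynomials and from the deformations of \cite{Te}.

The valuations so constructed have in general a residue field extension. We show in Section \ref{rat} that this cannot be avoided, by giving the exact criterion for rational valuations (those with trivial residual extension) when $S\cong\NN^2$. It is strictly stronger than (\ref{cond}).

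We prescribe the bottom layer and finitely many others. The problem, raised in \cite{CT}, of characterizing the whole semigroup is not solved here.

\section{A bound on the values of a module}\label{bound}
Let $A$ be a domain with a real valuation $v$. A \emph{valued $A$-module} is a module $N$ with a function $w\colon N\to\RR\cup\{\infty\}$, infinite only at $0$, such that $w(a\xi)=v(a)+w(\xi)$ and $w(\xi+\xi')\ge\min\{w(\xi),w(\xi')\}$. We write $\gr A$ and $\gr N$ for the associated graded objects, and $\ini\xi$ for the initial form of $\xi$. In $A$ we have the ideals $\P_s=\{v\ge s\}$ and $\P_s^+=\{v>s\}$.

A layer is the set of values of a finitely generated valued $R/P$-module. Indeed, choose $\gamma\in F_{\gamma_1}$ and give the module $\{\nu_1\ge\gamma_1\}/\{\nu_1>\gamma_1\}$ the function induced by $\nu-\gamma$.

\begin{Proposition}\label{nec}
Suppose that $A$ is a noetherian local domain dominated by a real valuation $v$, and that $N$ is a finitely generated valued $A$-module. Let $S=v(A\setminus\{0\})$ and $M=w(N\setminus\{0\})$. Then there is a constant $C$ such that $\#M(2x)\le C\,\#S(x)<\infty$ for all $x\ge0$.
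\end{Proposition}

\begin{proof}
The ideal $\P_x^+$ contains a power of the maximal ideal $\mm$, so $\ell(x)=\length A/\P_x^+$ is finite, and so is $S(x)$. Write $\hat A$ as a quotient of a regular local ring $Q$ of dimension $d$, and let $\mathfrak a\subset Q$ be the preimage of $\P_x^+\hat A$. Since $(\P_x^+)^2\subset\P_{2x}^+$, we have
$$
\ell(2x)\le\length Q/\mathfrak a^2\le(d+1)e(\mathfrak a)\le(d+1)!\,\ell(x).
$$
For the second inequality, make the residue field infinite and replace $\mathfrak a$ by a reduction generated by a system of parameters. The third is Lech's inequality $e(\mathfrak a)\le d!\length Q/\mathfrak a$ \cite{Le}.

Choose $s\in S(x)$ for which $h=\dim_{A/\mm}\P_s/\P_s^+$ is largest, so that $\ell(x)\le h\,\#S(x)$. For $\mu\in M(2x)$, multiplication by an element of value $\mu$ embeds $\P_s/\P_s^+$ in the component of degree $\mu+s\le 3x$ of $\gr N$. If $N$ has $b$ generators and $x$ is large, then $\P_{4x}^+N\subset\{w>3x\}$, and therefore
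$$
h\,\#M(2x)\le\length N/\{w>3x\}\le b\,\ell(4x)\le b\,((d+1)!)^2\,h\,\#S(x).
$$
Enlarging the constant takes care of the remaining $x$.
\end{proof}

Taking $N=A$, we see that
\begin{equation}\label{doub}
\#S(2x)\le C\,\#S(x)<\infty\quad\mbox{ for all }x\ge0 .
\end{equation}

\section{Expansions of differences in a semigroup}\label{digits}
In Sections \ref{digits} to \ref{glue}, $S\ne\{0\}$ is any subsemigroup of $\RR_{\ge0}$ which contains $0$ and satisfies (\ref{doub}). We rescale so that its smallest positive element is $2$. Thus $2^i\in S$ for $i\ge1$. Until the end of Section \ref{colon}, implied constants depend only on $S$.

For $u\in\RR$, let $\|u\|$ be the smallest $x$ such that $u\in S(x)-S(x)$, and $\infty$ if there is none. This function is symmetric and subadditive. We call $\|u-u'\|$ the \emph{distance} from $u$ to $u'$, and we set $D_i=\{u\mid\|u\|\le2^i\}$. Note that $D_0=\{0\}$. The first lemma is Ruzsa's covering argument (\cite{TV}, Lemma 2.14).

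\begin{Lemma}\label{pack}
Suppose that $M$ satisfies (\ref{cond}) and that $c>0$. Then the subsets of $M(cx)$ whose elements are at mutual distances $>x$ have cardinality bounded independently of $x>0$.
\end{Lemma}

\begin{proof}
For $\mu$ in such a subset, the sets $\mu+S(x)$ are disjoint and lie in $M((c+1)x)$. By (\ref{cond}) and (\ref{doub}), the ratio $\#M((c+1)x)/\#S(x)$ is bounded.
\end{proof}

\begin{Lemma}\label{dig}
There are sets $E_i\ni0$ of bounded cardinality and numbers $\tau_i$, for $i\ge1$, such that
\begin{enumerate}
\item[1)] $D_I\subset E_1+\cdots+E_I$ for all $I\ge1$;
\item[2)] every element $g$ of $G_i=\tau_i+E_i-E_i$ satisfies $g+D_i\subset S$ and $2^i\le g=O(2^i)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $Y_i$ be a maximal subset of $S(2^i)$ with mutual distances $>2^{i-2}$, and let $E_i=Y_i-Y_i\subset D_i$. These sets have bounded cardinality by Lemma \ref{pack}. By maximality $S(2^i)\subset Y_i+D_{i-2}$, so $D_i\subset E_i+D_{i-1}$. This gives 1).

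Let $\sigma_I=\sum_{i\le I}\sum_{y\in Y_i}y$. Then $\sigma_I=O(2^I)$, and $\sigma_I+D_I\subset S$ by 1). Set $\tau_i=\sigma_{i+2}$. Since $E_i-E_i+D_i\subset D_{i+2}$, we have $g+D_i\subset S$ for $g\in G_i$. In particular $g-2^i\ge0$.
\end{proof}

Let $\Sigma\subset S$ be the semigroup generated by $0$ and all the $G_i$. Writing $\sum e_i=\sum(\tau_i+e_i)-\sum\tau_i$, we see that
\begin{equation}\label{diff}
\mbox{every element of $D_I$ is a difference of two elements of $\Sigma$ which are $O(2^I)$.}
\end{equation}
A \emph{chain} is a sequence $0=p_0,p_1,\ldots,p_K$ with $p_k-p_{k-1}\in\Sigma$ for all $k$.

\begin{Lemma}\label{chain}
There is an integer $h$ with the following property. For every $I\ge1$ there are $h$ chains, with last terms $O(2^I)$, such that $D_I$ lies in a translate of their sum.
\end{Lemma}

\begin{proof}
Choose an integer $f\ge1$ with $\#E_i\le2^{f/2}$ for all $i$. Fix a residue class modulo $f$, and let $i$ run over the members of this class in $[1,I]$. List the tuples $(e_i)\in\prod E_i$ lexicographically, the largest index being the most significant, and let $u_0,\ldots,u_K$ be the corresponding sums $\sum e_i$. Along the list, the entry of index $i$ changes at most $2^{(I-i+f)/2}$ times.

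If the $k$th step leads from $(e_i)$ to $(e_i')$, set $a_k=\sum(\tau_i+e_i'-e_i)$ and $b_k=\sum\tau_i$, both sums being over the $i$ with $e_i\ne e_i'$. Then $a_k,b_k\in\Sigma$ and $u_k-u_{k-1}=a_k-b_k$. The chains $p_k=a_1+\cdots+a_k$ and $p'_k=b_K+\cdots+b_{K-k+1}$ have last terms
$$
O\Big(\sum_{i\le I}2^{(I-i)/2}2^i\Big)=O(2^I),
$$
and $u_k=(u_0-p'_K)+p_k+p'_{K-k}$. Summing over the $f$ classes and using Lemma \ref{dig}, we obtain the statement with $h=2f$.
\end{proof}

\section{A noetherian ring containing infinitely many independent monomials}\label{ring}
Let $d_1,d_2,\ldots$ be the sequence obtained by listing $G_1$, then $G_2$, and so on. An index coming from $G_i$ is said to have level $i$. For a finitely supported sequence $\alpha$ of natural numbers, let $\deg\alpha=\sum\alpha_jd_j$.

\begin{Lemma}\label{rel}
There are an integer $n$ and, for each $k\ge1$, sequences $\alpha_k,\beta_k$ of natural numbers supported on the indices $<k+n$, such that the $\alpha_k-\beta_k$ are linearly independent over $\QQ$, and
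$$
\deg\alpha_k=\deg\beta_k,\qquad d_{k+n}-\deg\alpha_k\in S\setminus\{0\}.
$$
\end{Lemma}

\begin{proof}
Choose an integer $c$ such that $\#G_i\le c$ and $g_1+\cdots+g_I\le c2^I$ whenever $g_i\in G_i$. Let $N_I$ be the number of indices of level $\le I$. Let $L_I\subset\QQ^{N_I}$ be spanned by the $\alpha-\beta$ with $\alpha,\beta\in\NN^{N_I}$ and $\deg\alpha=\deg\beta\le2c2^I$. We first bound the codimension $r_I$ of $L_I$.

Let $X$ be the image in $\QQ^{N_I}/L_I$ of $\{\alpha\in\NN^{N_I}\mid\deg\alpha\le c2^I\}$. It contains $0$ and spans the quotient. The degree embeds $X+X$ in $S(2c2^I)$. The degrees of the elements of $X$ include $\tau_1+\cdots+\tau_I+S(2^I)$, by Lemma \ref{dig}. So $\#(X+X)/\#X$ is bounded, by (\ref{doub}). Freiman's lemma (\cite{TV}, Lemma 5.13) states that a finite set $X$ which affinely spans $\RR^r$ satisfies $\#(X+X)\ge(r+1)\#X-r(r+1)/2$. As $\#X\ge r+1$, the right side is at least $(1+r/2)\#X$. Hence the $r_I$ are bounded by an integer $r$.

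Since $L_1\subset L_2\subset\cdots$, we can choose the $\alpha_k-\beta_k$ so that, for each $I$, the first $\dim L_I$ of them form a basis of $L_I$ taken from its defining generators. Choose $a$ with $2^a>2c$ and set $n=r+ac$. If $k+n$ has level $i$, then $i>a$ and $\dim L_{i-a}\ge N_i-ac-r\ge k$. Thus $\alpha_k$ and $\beta_k$ involve only levels $\le i-a$, and $\deg\alpha_k<2^i$. We conclude by 2) of Lemma \ref{dig}.
\end{proof}

From now until the end of Section \ref{glue}, $(A,\mm)$ is a noetherian local domain dominated by a real valuation $v$ with $v(A\setminus\{0\})\subset S$. We allow $A$ to be a field with the trivial valuation. Let $m=5h$, with $h$ as in Lemma \ref{chain}, and consider the ring
$$
\Omega=A[t^u\mid u\in S^m][\theta_{l,j}^{\pm1}\mid1\le l\le m,\ j\ge1]
$$
of Laurent polynomials over the semigroup algebra of $S^m$. Here $t^u=t_1^{u_1}\cdots t_m^{u_m}$. We give a term $at^u\theta^\rho$ the value $v(a)+u_1+\cdots+u_m$, and an element of $\Omega$ the least value of its terms. The ring $\gr\Omega$ is obtained from $\gr A$ by the same construction, so it is a domain. Thus $v$ is a valuation of $\Omega$, with values in $S$.

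Set $U_{l,j}=\theta_{l,j}t_l^{d_j}$, and let $\ZZ[U]$ be the subring generated by these elements. A \emph{$U$-monomial} is a product of them, and it has \emph{index} $l$ if it involves only $U_{l,1},U_{l,2},\ldots$. For each $l$, every element of $\Sigma$ is the value of a $U$-monomial of index $l$. We identify $U$-monomials with their initial forms.

A $U$-monomial $y$ of index $l$ divides $t^u\theta^\rho$ in $\Omega$ exactly when $u_l\in v(y)+S$. Consequently, if $y$ and $y'$ are $U$-monomials of different indices and $a\in\gr\Omega$, then
\begin{equation}\label{coprime}
y\mid ay'\ \Longrightarrow\ y\mid a .
\end{equation}

For a family $\lambda$ of indeterminates, write $A(\lambda)=A[\lambda]_{\mm A[\lambda]}$. This ring is noetherian even if $\lambda$ is infinite \cite{GH}.

\begin{Proposition}\label{base}
There is a subring $B_0$ of $\Omega$, containing $A$ and $\ZZ[U]$, whose localization $B$ at the center of $v$ has the form $A(\lambda)[X_1,\ldots,X_{mn}]_{(\mm,X)}$. In particular $B$ is noetherian, and $v(A\setminus\{0\})\subset v(B\setminus\{0\})\subset S$.
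\end{Proposition}

\begin{proof}
With the notation of Lemma \ref{rel}, set
$$
\lambda_{l,k}=\frac{U_l^{\alpha_k}-U_{l,k+n}}{U_l^{\beta_k}}=\theta_l^{\alpha_k-\beta_k}-\theta_{l,k+n}\theta_l^{-\beta_k}t_l^{d_{k+n}-\deg\alpha_k}\in\Omega .
$$
Let $X$ be the family of the $U_{l,j}$ with $j\le n$, and let $B_0=A[\lambda,X]$. From $U_{l,k+n}=U_l^{\alpha_k}-\lambda_{l,k}U_l^{\beta_k}$ we see by induction that $B_0$ contains all the $U_{l,j}$.

For each $K$, the family formed by $X$ and the $\lambda_{l,k}$ with $k\le K$ generates the same field over the fraction field of $A$ as the $U_{l,j}$ with $j\le K+n$. The latter are algebraically independent and equal in number. Hence $B_0$ is a polynomial ring.

The initial forms $\theta_l^{\alpha_k-\beta_k}$ of the $\lambda_{l,k}$ are algebraically independent over $A/\mm$. So the center of $v$ in $B_0$ is $(\mm,X)$.
\end{proof}

\section{A colon ideal with prescribed values}\label{colon}
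In the next proposition neither the number $m$ of generators nor the bound on their values depends on the set $J$.

\begin{Proposition}\label{code}
Suppose that $I\ge1$ and that $J$ is a nonempty subset of a translate of $D_I$. Then there are $U$-monomials $q_l$ of index $l$ for $1\le l\le m$, an element $\Phi\in\ZZ[U]$ and a real number $\delta$ such that $Q=v(q_1\cdots q_m)$ is $O(2^I)$ and the following hold.
\begin{enumerate}
\item[1)] For each $\gamma\in J$ there is a $U$-monomial $a_\gamma$ with $\gamma-\delta=v(a_\gamma)\le Q$ and $a_\gamma\Phi\in(q_1,\ldots,q_m)\ZZ[U]$.
\item[2)] If $0\ne a\in\Omega$ and $q\in(q_1,\ldots,q_m)\Omega$ satisfy $v(a\Phi+q)>v(a)+Q$, then $v(a)+\delta\in J+S$.
\end{enumerate}
\end{Proposition}

The proof starts from the classical description of a monomial ideal as an intersection of irreducible ones. These are too numerous to be encoded at the required cost, so we thin them out at each scale $2^i$. The variables which label those of scale $2^i$ are chosen so that their values make up for the error committed in passing to the next scale.

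\begin{proof}
\emph{The first $h$ monomials.} By Lemma \ref{chain} there are chains $(p_{l,k})_{0\le k<K_l}$, for $1\le l\le h$, and a number $\delta$ such that each $\gamma\in J$ has an expression
$$
\gamma=\delta+\sum_{l=1}^hp_{l,k_l(\gamma)},\qquad k_l(\gamma)<K_l .
$$
Choose an integer $e$, depending only on $S$, such that $2^e\ge2h$ and $\sum_lp_{l,K_l-1}\le2^{I+e}$. Then $\gamma-\delta\in S(2^{I+e})$, so that by Lemma \ref{dig}
\begin{equation}\label{top}
\tau_{I+e}+\delta\in J+S .
\end{equation}
Extend each chain by $p_{l,K_l}=p_{l,K_l-1}+\tau_{I+e}$. Choose $U$-monomials $P_{l,k}$ of index $l$ and value $p_{l,k}$, each dividing the next in $\ZZ[U]$. Set $q_l=P_{l,K_l}$ for $l\le h$, and $a_\gamma=\prod_lP_{l,k_l(\gamma)}$.

\emph{Tests.} For $0\le i\le I$ let
$$
N_{l,i}=\{K_l\}\cup\{1\le k\le K_l\mid\lfloor p_{l,k}/2^i\rfloor>\lfloor p_{l,k-1}/2^i\rfloor\}.
$$
This set has $O(2^{I-i})$ elements. So there are positive integers $n_i=O(2^{(I-i)/2})$ with $\#N_{l,i}\le n_i^2$ for all $l$. A \emph{test} of level $i$ is a tuple $\eta=(i;k_1,\ldots,k_h)$, with $k_l\in N_{l,i}$, such that for every $\gamma\in J$ there is an $l$ with $k_l\le k_l(\gamma)$.

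Let $Z$ be a totally ordered set which is the disjoint union of sets $Z_0,\ldots,Z_I$ with $\#Z_i=n_i$. There are at most $n_i^{2h}$ tests of level $i$. We give them distinct labels $(z_1,\ldots,z_{2h})\in Z_i^{2h}$.

\emph{The remaining monomials and $\Phi$.} For $1\le r\le2h$ and $z\in Z_i$, let $W_{r,z}$ and $W'_{r,z}$ be $U$-monomials of value $\tau_{i+e}$, of indices $h+r$ and $3h+r$ respectively. They need not be distinct for distinct $z$. Set
$$
q_{h+r}=\prod_{z\in Z}W_{r,z},\qquad q_{3h+r}=\prod_{z\in Z}W'_{r,z}.
$$
These have value $\sum_in_i\tau_{i+e}=O(2^I)$, so $Q=O(2^I)$. For a test $\eta=(i;k_1,\ldots,k_h)$ with label $(z_r)$, set
$$
\Phi_\eta=\prod_{l=1}^h\frac{q_l}{P_{l,k_l}}\ \prod_{r=1}^{2h}\Big(\prod_{z<z_r}W_{r,z}\prod_{z>z_r}W'_{r,z}\Big),\qquad
H_\eta=\prod_{r=1}^{2h}\Big(\prod_{z>z_r}W_{r,z}\prod_{z<z_r}W'_{r,z}\Big),
$$
and let $\Phi=\sum_\eta\Phi_\eta$. By the definition of a test, each $a_\gamma\Phi_\eta$ is a multiple of some $q_l$ in $\ZZ[U]$. This proves 1).

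\emph{Isolating a test.} Let $\mathfrak q=(q_1,\ldots,q_m)\Omega$. If $\eta'\ne\eta$ has label $(z'_r)$, then $z'_r\ne z_r$ for some $r$. The product $H_\eta\Phi_{\eta'}$ is divisible by $q_{h+r}$ if $z_r'>z_r$, and by $q_{3h+r}$ if $z'_r<z_r$. Hence
$$
H_\eta\Phi\equiv H_\eta\Phi_\eta=\prod_{l=1}^m\frac{q_l}{y_l(\eta)}\pmod{\mathfrak q},
$$
where $y_l(\eta)=P_{l,k_l}$ for $l\le h$, $y_{h+r}(\eta)=W_{r,z_r}$ and $y_{3h+r}(\eta)=W'_{r,z_r}$.

Let $a$ and $q$ be as in 2), and let $a_0t^u\theta^\rho$ be a term of $a$ of least value. We claim that
\begin{equation}\label{pass}
\mbox{for every test $\eta$ there is an $l\le m$ with $u_l\in v(y_l(\eta))+S$.}
\end{equation}
Suppose that this fails for $\eta$. Then $t^u\theta^\rho H_\eta\Phi_\eta$ is divisible by no $q_l$. The ideal $\mathfrak q$ is spanned over $A$ by the monomials divisible by some $q_l$, so $a_0t^u\theta^\rho H_\eta\Phi_\eta$ is a term of $H_\eta(a\Phi+q)$. It follows that $v(a\Phi+q)\le v(a)+v(\Phi_\eta)\le v(a)+Q$, contrary to the hypothesis.

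\emph{Conclusion.} Since $v(a_0)\in S$, it suffices to show that $u_1+\cdots+u_m+\delta\in J+S$. By (\ref{top}) we may assume that no $u_l$ lies in $\tau_{I+e}+S$. For $l\le h$, the largest $j_l$ with $u_l\in p_{l,j_l}+S$ is then less than $K_l$. Moreover there is a smallest $i\in[0,I]$ such that no $u_l$ with $l>h$ lies in $\tau_{i+e}+S$. Let $k_l$ be the smallest element of $N_{l,i}$ greater than $j_l$. By the definition of $N_{l,i}$,
$$
s_l=p_{l,k_l-1}-p_{l,j_l}
$$
is an element of $S$ less than $2^i$. Let $s=s_1+\cdots+s_h$.

The tuple $(i;k_1,\ldots,k_h)$ is not a test, since it would violate (\ref{pass}). So there is a $\gamma\in J$ with $k_l(\gamma)\le k_l-1$ for all $l$, and hence
$$
u_1+\cdots+u_h+s+\delta\in\gamma+S .
$$
It remains to see that $u_{h+1}+\cdots+u_m-s\in S$. If $i=0$, then $s=0$. If $i>0$, then some $u_l$ with $l>h$ lies in $\tau_{i-1+e}+S$, by the minimality of $i$. Since $s\le h2^i\le2^{i-1+e}$, Lemma \ref{dig} gives $\tau_{i-1+e}-s\in S$, as required.
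\end{proof}

\section{A finitely generated module with prescribed values}\label{glue}
A real valued field is spherically complete if every nested family of balls in it has a common point. Every real valued field has a spherically complete real valued extension, namely a maximal immediate extension \cite{Ka}.

\begin{Lemma}\label{lift}
Suppose that $\mathcal O$ is a subring of a spherically complete real valued field $(L,v)$, and that $(V,w)$ is a valued $\mathcal O$-module with only finitely many values below any bound. Let $\psi\colon\gr V\to\gr L$ be a $\gr\mathcal O$-linear map preserving degrees, and let $r_1,r_2,\ldots\in V$ be elements whose initial forms are a basis of $\ker\psi$. Then there is an $\mathcal O$-linear map $\phi\colon V\to L$ such that
\begin{enumerate}
\item[1)] $\phi(r_k)=0$ for all $k$;
\item[2)] $v(\phi(\xi))=w(\xi)$ whenever $\psi(\ini\xi)\ne0$;
\item[3)] $v(\phi(V)\setminus\{0\})\subset w(V\setminus\{0\})$.
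\end{enumerate}
\end{Lemma}

\begin{proof}
Let $K$ be the fraction field of $\mathcal O$, and extend $w$ to $V_K=V\otimes K$ and $\psi$ to $\gr V_K$. The nonzero homogeneous elements of $\gr K$ are units. So there are $f_j\in V_K$ such that the $\ini r_k$ and the $\ini f_j$ form a basis of $\gr V_K$. The value of a linear combination of the $r_k$ and $f_j$ is then the least value of its terms. On their span, define $\phi$ by $\phi(r_k)=0$ and by taking for $\phi(f_j)$ a lift of $\psi(\ini f_j)$, the lift of $0$ being $0$. Then $v(\phi(\xi))\ge w(\xi)$.

By Ingleton's Hahn--Banach argument \cite{In}, $\phi$ extends to $V_K$ with the same inequality. Indeed, to extend $\phi$ from a subspace $V'$ to a new vector $\xi$, one takes $\phi(\xi)$ in all the balls $\{y\mid v(y-\phi(\xi'))\ge w(\xi-\xi')\}$, $\xi'\in V'$. These meet pairwise and so are nested. One concludes by Zorn's lemma.

The map induced by $\phi$ on $\gr V_K$ agrees with $\psi$ on a basis, which gives 2). Suppose that $\xi\in V$ and $\phi(\xi)\ne0$. If $\psi(\ini\xi)=0$, subtracting an $\mathcal O$-linear combination of the $r_k$ increases $w(\xi)$ without changing $\phi(\xi)$. Since $w(\xi)\le v(\phi(\xi))$, this can be done only finitely many times. Thus 3) follows from 2).
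\end{proof}

In the next two lemmas, $M$ satisfies (\ref{cond}) and has smallest element $0$, so that $S\subset M$. Implied constants may now depend on $M$.

\begin{Lemma}\label{block}
There is an $I_0$ such that for each $I\ge I_0$ the set $M\cap(2^I,2^{I+1}]$ is the union of a bounded number of nonempty sets $J$ with the following property. The module $V_J=\Omega^{m+1}$ has a structure of valued module, and $\gr V_J$ has a graded embedding in a free $\gr\Omega$-module with homogeneous basis $\epsilon_0,\ldots,\epsilon_m$, such that
\begin{enumerate}
\item[1)] the values of $V_J$ lie in $M$ and are at least $2^{I-1}$;
\item[2)] each $\deg\epsilon_l$ is $O(2^I)$, and is at distance at most $2^{I-2}$ from an element of $M((m+1)2^{I+1})$;
\item[3)] there are $U$-monomials $q_1,q_m$ of indices $1,m$ and of values at most $2^{I-2}$ such that all the $q_1\epsilon_l$ and $q_m\epsilon_l$ are initial forms of elements of $\ZZ[U]^{m+1}$;
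\item[4)] each $\gamma\in J$ is the value of an element of $\ZZ[U]^{m+1}$ whose initial form is a multiple of $\epsilon_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $a\ge1$ such that Proposition \ref{code}, applied to a subset of a translate of $D_{I-a}$, gives $Q\le2^{I-2}$. Let $I_0=a+1$. By Lemma \ref{pack}, $M\cap(2^I,2^{I+1}]$ is a union of a bounded number of such subsets $J$. Fix one of them, and let $q_l,\Phi,\delta,a_\gamma$ be given by Proposition \ref{code}. From $\delta=\gamma-v(a_\gamma)$ we get $3\cdot2^{I-2}<\delta\le2^{I+1}$.

For $\xi=(\xi_0,\ldots,\xi_m)\in\Omega^{m+1}$, set $\Lambda(\xi)=\xi_0\Phi+\xi_1q_1+\cdots+\xi_mq_m$ and
$$
w(\xi)=\min\Big\{v(\xi_0)+\delta,\quad v(\Lambda(\xi))+2^{I-1},\quad v(\xi_l)+l2^{I+1}\ \ (2\le l\le m)\Big\}.
$$
This makes $V_J$ a valued module. Every finite term other than the first lies in $S$. If the first term alone attains the minimum, then $v(\Lambda(\xi))>v(\xi_0)+Q$, so $w(\xi)\in J+S$ by Proposition \ref{code}. This proves 1).

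Suppose that the term with $l=m$ attains the minimum. Then $\Lambda(\xi)$ and $\xi_0,\xi_2,\ldots,\xi_{m-1}$ all have value at least $v(\xi_m)+2^{I+1}$. So $v(\xi_1q_1+\xi_mq_m)>v(\xi_mq_m)$, and $q_1$ divides $\ini\xi_m$ by (\ref{coprime}). We may therefore embed $\gr V_J$ by sending $\ini\xi$ to the sum of those of the elements
$$
(\ini\xi_0)\epsilon_0,\quad(\ini\Lambda(\xi))\epsilon_1,\quad(\ini\xi_l)\epsilon_l\ \ (2\le l<m),\quad\frac{\ini\xi_m}{q_1}\epsilon_m
$$
for which the corresponding term attains the minimum. The degrees of the basis elements are respectively $\delta$, $2^{I-1}$, $l2^{I+1}$ and $m2^{I+1}+v(q_1)$. The first is at distance at most $Q$ from an element of $J$ and the others lie in $S$. This proves 2).

Let $e_0,\ldots,e_m$ be the standard basis of $V_J$ and let $j\in\{1,m\}$. The vectors
$$
q_je_0-\Phi e_j,\qquad e_j,\qquad q_je_l-q_le_j\ \ (2\le l<m),\qquad q_j(q_1e_m-q_me_1)
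$$
have initial forms $q_j\epsilon_0$, $q_j\epsilon_1$, $q_j\epsilon_l$ and $q_j\epsilon_m$, because $v(q_j)\le2^{I-2}$. This proves 3).

Finally, for $\gamma\in J$, Proposition \ref{code} gives $\xi\in\ZZ[U]^{m+1}$ with $\xi_0=a_\gamma$ and $\Lambda(\xi)=0$. As $\gamma\le2^{I+1}$, this vector has value $\gamma$ and initial form $a_\gamma\epsilon_0$.
\end{proof}

We call the $\epsilon_l$ of all these modules \emph{vertices}. The vertices and the standard basis vectors of a module $V_J$ with $J\subset(2^I,2^{I+1}]$ are said to have level $I$. Each level $I\ge I_0$ has at least one vertex, since $2^{I+1}\in M$, and at most $c$ vertices, for some constant $c$.

\begin{Lemma}\label{path}
There are an integer $n_1$ and a directed graph on the vertices, whose components are finite or infinite directed paths and whose edges are assigned levels, with the following properties. An edge of level $I$ joins two vertices of level $\le I$ whose degrees are at distance at most $2^{I+1}$. The vertices and edges of level $\le I$ form at most $n_1$ paths.
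\end{Lemma}

\begin{proof}
By Lemma \ref{pack} and 2) of Lemma \ref{block}, there is an $n_0$ such that among any $n_0$ vertices of level $\le I$, two have degrees at distance at most $2^I$. Let $n_1=n_0+4c$.

We proceed by induction on $I$. Add the vertices of level $I$ as paths with one vertex. As long as there are more than $n_1$ paths, we shall join the end of one to the beginning of another by an edge of level $I$. Thus each level has at most $c$ edges.

To see that a suitable edge exists, call the distance between the degrees of its ends the length of an edge. The edges already drawn have total length less than $c2^{I+2}$, so fewer than $4c$ paths have length greater than $2^I$. Among the other paths there are two whose first vertices have degrees at distance at most $2^I$. The edge from the end of one of them to the beginning of the other has length at most $2^{I+1}$.
\end{proof}

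\begin{Theorem}\label{module}
Let $S$ and $A$ be as above, and let $B$ be the ring of Proposition \ref{base}. Suppose that $M\subset\RR$ is nonempty and satisfies (\ref{cond}). Then every real valued field $L_0$ extending $(\Omega,v)$ has a real valued extension $L$ containing a finitely generated $B$-module $N$ with $v(N\setminus\{0\})=M$.
\end{Theorem}

\begin{proof}
By (\ref{doub}), condition (\ref{cond}) is invariant under translation of $M$. So is the conclusion, since we may adjoin to $L$ an element of any real value. Thus we may assume that $\min M=0$.

Let $V$ be the direct sum of all the $V_J$ and of finitely many further modules $\Omega f_\mu$, one for each $\mu\in M(2^{I_0})$, with $w(f_\mu)=\mu$. The value of an element of $V$ is the least value of its components, so it lies in $M$. We add the $\ini f_\mu$ to the graph of Lemma \ref{path} as isolated vertices. Then $\gr V$ is a submodule of the free $\gr\Omega$-module $\mathcal G$ on all the vertices.

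\emph{The relations.} Let $\epsilon\to\epsilon'$ be an edge of level $I$. Take $q_1$ from the module of $\epsilon$ and $q_m'$ from that of $\epsilon'$, as in 3) of Lemma \ref{block}. The degrees of $q_1\epsilon$ and $q'_m\epsilon'$ differ by an element of $D_{I+2}$. By (\ref{diff}), we can multiply $q_1$ and $q_m'$ by $U$-monomials to obtain $p$ of index $1$ and $p'$ of index $m$ such that
\begin{equation}\label{edge}
p\epsilon-p'\epsilon'
\end{equation}
is homogeneous of degree at most $c'2^I$, where $c'$ is a constant. By Lemma \ref{block}, (\ref{edge}) is the initial form of a $\ZZ[U]$-linear combination of basis vectors of level $\le I$. List these combinations as $\rho_1,\rho_2,\ldots$, by increasing level of the edges. List the standard basis vectors of all the $V_J$ as $e^1,e^2,\ldots$, by increasing level.

Choose $a\ge1$ with $2^{a-1}>c'$ and let $b=n_1+ac$. If $e^{k+b}$ has level $I$, there are at least $k+n_1$ vertices of level $\le I-a$, and hence at least $k$ edges of level $\le I-a$. So $\rho_k$ involves only basis vectors preceding $e^{k+b}$, and $w(\rho_k)\le c'2^{I-a}<2^{I-1}\le w(e^{k+b})$. Therefore the initial forms of the elements
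$$
r_k=\rho_k-e^{k+b}\qquad(k\ge1)
$$
are exactly the elements (\ref{edge}).

\emph{The map $\psi$.} In each component of the graph choose a vertex $\epsilon$, and adjoin to $L_0$ an indeterminate $z$, with the monomial extension of $v$ for which $v(z)=\deg\epsilon$. Let $L$ be a spherically complete extension of the resulting field. Since the components are paths, there is a unique $\gr\Omega$-linear map $\psi\colon\mathcal G\to\gr L$ which sends each chosen vertex to the corresponding $\ini z$ and kills the elements (\ref{edge}). It preserves degrees and kills no vertex.

We claim that the elements (\ref{edge}) form a basis of $\ker\psi$. They are linearly independent because the graph has no cycles. As the $\ini z$ are algebraically independent over $\gr L_0$, it is enough to consider an element $\sum_{i=0}^sa_i\epsilon^i$ of the kernel supported on a segment $\epsilon^0\to\cdots\to\epsilon^s$ of one path. Let $p_i\epsilon^i-p_i'\epsilon^{i+1}$ be the elements attached to its edges. Then
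$$
\sum_{i=0}^sa_i\,p_0\cdots p_{i-1}\,p'_i\cdots p'_{s-1}=0 .
$$
If $s=0$ this says $a_0=0$. Otherwise $p'_{s-1}$ divides $a_sp_0\cdots p_{s-1}$, and so divides $a_s$ by (\ref{coprime}). Adding a multiple of $p_{s-1}\epsilon^{s-1}-p'_{s-1}\epsilon^s$ removes the last vertex, and the claim follows by induction on $s$.

\emph{The module.} Apply Lemma \ref{lift} to $V$, the restriction of $\psi$ and the $r_k$, and let $\phi\colon V\to L$ be the resulting map. Let $N$ be the $B$-module generated by $\phi(e^1),\ldots,\phi(e^b)$ and the $\phi(f_\mu)$. Elements of $B$ are fractions of elements of $\Omega$ with denominators of value $0$. So $v(N\setminus\{0\})\subset M$ by 3) of Lemma \ref{lift}.

Since $\phi(e^{k+b})=\phi(\rho_k)$ and $\ZZ[U]\subset B$, we see by induction that $N$ contains every $\phi(e^k)$. Thus it contains the images of the vectors in 4) of Lemma \ref{block}. The initial forms of these vectors and of the $f_\mu$ are not killed by $\psi$, and their values exhaust $M$. By 2) of Lemma \ref{lift}, $M\subset v(N\setminus\{0\})$.
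\end{proof}

\section{A criterion for a set to be a layer}\label{layers}

\begin{Theorem}\label{main}
Suppose that $(A,\mm)$ is a noetherian local domain dominated by a rank one valuation with semigroup $S\subset\RR$. For a nonempty set $M\subset\RR$ the following are equivalent.
\begin{enumerate}
\item[1)] Up to translation, $M$ is a layer of a valuation dominating a noetherian local domain, with bottom layer $S$.
\item[2)] $S+M\subset M$, and there is a constant $C$ with $\#M(x)\le C\,\#S(x)$ for all $x\ge0$.
\end{enumerate}
Moreover, if $M_1,\ldots,M_r$ satisfy 2), they are, up to translation, layers of a single rank two valuation with bottom layer $S$. It dominates the local ring at the origin of a polynomial ring in finitely many variables over $A(\lambda)$, where $\lambda$ is a countable family of indeterminates. This ring is regular if $A$ is.
\end{Theorem}

\begin{proof}
Proposition \ref{nec} shows that $S$ satisfies (\ref{doub}), so that 2) is invariant under translation, and that 1) implies 2). It remains to prove the last assertions.

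Applying Theorem \ref{module} $r$ times, we obtain a real valued field $(L,v)$ and finitely generated $B$-modules $N_j\subset L$ with sets of values $M_j$. By Proposition \ref{base}, $v(B\setminus\{0\})=S$. Let $(f_{j,k})_k$ be a finite system of generators of $N_j$. Adjoin indeterminates $y_{j,k}$ to $L$ and extend $v$ to a real valuation of $L(y)$. On $L(y)(T)$ define a valuation with values in $(\ZZ\times\RR)_{\rm lex}$ by
\begin{equation}\label{comp}
\nu(c_iT^i+c_{i+1}T^{i+1}+\cdots)=(i,v(c_i))\qquad(c_i\ne0).
\end{equation}
The elements
$$
Y_{j,k}=f_{j,k}T^{r+j-1}+y_{j,k}T^{2r}
$$
are algebraically independent over $B$, and $\nu$ dominates $R=B[Y]_{(\mm_B,Y)}$. This ring has the required form. The valuation $\nu_1$ is the order in $T$, its center is $P=(Y)$, and $R/P=B$.

A product of two of the $Y_{j,k}$ has order at least $2r$. So for $1\le j\le r$, the coefficient of $T^{r+j-1}$ in an element of $B[Y]$ lies in $N_j$. Conversely, every nonzero element of $N_j$ is the initial coefficient of a $B$-linear combination of the $Y_{j,k}$. Hence $F_{r+j-1}=\{r+j-1\}\times M_j$.
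\end{proof}

\begin{Corollary}\label{free}
Suppose that $M\subset\RR$ is infinite, with smallest element $0$, and let $S_M=\{s\in\RR\mid s+M\subset M\}$. Then $M$ is a layer of a valuation dominating some noetherian local domain if and only if there is a constant $C$ with
$$
\#M(2x)\le C\,\#S_M(x)<\infty\quad\mbox{ for all }x\ge0 .
$$
In that case the ring can be taken to be the local ring at the origin of a polynomial ring over a purely transcendental extension of any given field.
\end{Corollary}

\begin{proof}
We have $S_M\subset M$. If $M$ is a layer, then the bottom layer is contained in $S_M$, and Proposition \ref{nec} applies. Conversely, the inequality shows that $S_M\ne\{0\}$, that $S_M$ satisfies (\ref{doub}), and that $M$ satisfies (\ref{cond}) with respect to $S_M$. Apply Theorem \ref{module} with $A$ the given field, and construct $R$ as in the proof of Theorem \ref{main}.
\end{proof}

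\begin{Corollary}\label{fg}
Let $S$ be as in Theorem \ref{main}. The layers of all valuations with bottom layer $S$ on noetherian local domains are finitely generated $S$-modules if and only if $S$ is isomorphic to a subsemigroup of $\NN$.
\end{Corollary}

\begin{proof}
Let $G$ be the group generated by $S$. Suppose that $G$ is cyclic and that $M$ satisfies (\ref{cond}). Each coset of $G$ which meets $M$ contributes at least $\#S(x)-O(1)$ elements to $M(x)$, so there are finitely many such cosets. As $M$ is bounded below, it is finitely generated.

If $S$ is not finitely generated, then $M=S\setminus\{0\}$ satisfies (\ref{cond}) and is not a finitely generated module.

There remains the case where $S$ is finitely generated and $G\cong\ZZ^d$ with $d\ge2$. Let $\pi\colon G\to\ZZ$ be a nonzero linear form which is nonnegative on $S$. Its kernel contains positive real numbers, so there is a positive $u\in G$ with $\pi(u)<0$. Let $M=S+\NN u$. Both $S$ and $M$ are generated as semigroups by finitely many positive numbers spanning $G$, so $\#S(x)$ and $\#M(x)$ both have order $x^d$. Thus $M$ satisfies (\ref{cond}). It is not a finitely generated $S$-module, because $\pi$ is not bounded below on it.
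\end{proof}

\section{The case of no residue field extension}\label{rat}
In this section $\alpha>1$ is irrational and $S=\NN+\NN\alpha$. Let $M\subset\RR$ be a nonempty set with $S+M\subset M$ and all $M(x)$ finite, and set
$$
\Delta_M(x)=\#M(x)-\#M(x-1)-\#M(x-\alpha)+\#M(x-1-\alpha).
$$
Let $K$ be a field. Let $L=K((t^{\RR}))$ be the field of Hahn series, which is spherically complete, and let $\mathcal O=K[t,t^\alpha]\subset L$, a polynomial ring in two variables.

Let $\mu_1<\mu_2<\cdots$ be the minimal generators of $M$. Let $V$ be the free graded $\mathcal O$-module with basis $e_j$ of degree $\mu_j$, valued by the lowest degree, and let $\psi(e_j)=t^{\mu_j}$. The generators in one coset of $\ZZ+\ZZ\alpha\cong\ZZ^2$ are the corners of a staircase. Two adjacent corners give a binomial relation, whose coefficients are a power of $t$ and a power of $t^\alpha$. By the computation on paths in the proof of Theorem \ref{module}, these relations form a basis of $\ker\psi$. Call them $\rho_1,\rho_2,\ldots$, with degrees $\sigma_1\le\sigma_2\le\cdots$. Counting dimensions gives
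$$
\#M(x)=\sum_j\#S(x-\mu_j)-\sum_k\#S(x-\sigma_k).
$$
Now $\Delta_S(x)$ is $1$ for $x\ge0$ and $0$ otherwise, so
\begin{equation}\label{delta}
\Delta_M(x)=\#\{j\mid\mu_j\le x\}-\#\{k\mid\sigma_k\le x\}\ge0 .
\end{equation}
The inequality holds because the relations of degree $\le x$ are the edges of a forest on the generators of degree $\le x$.

\begin{Theorem}\label{rational}
Up to translation, $M$ is a layer of a rational valuation with bottom layer $S=\NN+\NN\alpha$ on a noetherian local domain $R$ if and only if $\Delta_M$ is bounded. In that case $R$ can be taken essentially of finite type over any given field $K$, with $R/P\cong K[X,Y]_{(X,Y)}$.
\end{Theorem}

\begin{proof}
Suppose that $M$ is such a layer. Let $N$ be the corresponding valued module over $A=R/P$, with $b$ generators. Since the valuation is rational, the nonzero components of $\gr A$ and $\gr N$ have dimension one. So $N_x=N/\{w>x\}$ has length $\#M(x)$. Also, if $X,Y\in A$ have values $1$ and $\alpha$, their initial forms generate $\gr A$, and so $\mm=(X,Y)+\P_s$ for all $s>0$. In the Koszul complex
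$$
0\to N_{x-1-\alpha}\to N_{x-1}\oplus N_{x-\alpha}\to N_x
$$
on $X,Y$, the first map is injective. The second has cokernel $N_x/\mm N_x$, of length at most $b$. Hence $\Delta_M(x)\le b$.

Conversely, suppose that $\Delta_M\le b$ for an integer $b$, and let $A=\mathcal O_{(t,t^\alpha)}$. We construct a finitely generated $A$-module $N\subset L$ with set of values $M$. If $M$ is finitely generated, take the module generated by the $t^{\mu_j}$. Otherwise (\ref{delta}) gives $\sigma_k\le\mu_{k+b}$ for all $k$. So $\rho_k$ involves only the $e_j$ with $j<k+b$, and it is the initial form of $r_k=\rho_k-e_{k+b+1}$. Let $\phi\colon V\to L$ be given by Lemma \ref{lift}. Then $\phi(V)$ is generated by $\phi(e_1),\ldots,\phi(e_{b+1})$ and its set of values is $M$. Take $N=A\phi(V)$.

Let $R$ be the localization of $A[NT]\subset L(T)$ at the center of the valuation (\ref{comp}). This valuation has residue field $K$. We have $R/P=A$ and $F_1=\{1\}\times M$.
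\end{proof}

\begin{Remark}
There are sets which satisfy (\ref{cond}) and have $\Delta_M$ unbounded. Let
$$
M'=\{a+b\alpha\mid a,b\in\ZZ,\ b\ge0,\ a\ge-b/2\}.
$$
Then $\#M'(x)=O(x^2)$, so every $S$-submodule of $M'$ satisfies (\ref{cond}). We construct finitely generated submodules $S=M_0\subset M_1\subset\cdots$ of $M'$, starting with $x_0=0$.

On $M_{k-1}$ we have $a\ge-c$ for some $c\ge0$. For every integer $b$ with $(x+c)/\alpha<b\le(x-1)/(\alpha-\frac12)$ there is an element $a+b\alpha$ of $M'\cap(x-1,x]$ with $a<-c$. So for some $x_k>x_{k-1}+1$ the interval $(x_k-1,x_k]$ contains $k$ elements of $M'\setminus M_{k-1}$. Adjoin them to $M_{k-1}$ as generators to obtain $M_k$.

For $M=\bigcup M_k$ we have $\Delta_M(x_k)=\Delta_{M_{k-1}}(x_k)+k\ge k$. By Theorems \ref{main} and \ref{rational}, $M$ is a layer over $S$, but only for valuations with a nontrivial residue field extension.
\end{Remark}

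\end{document}
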